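\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\Al}{\mathit{Almost}}
\newcommand{\Li}{\mathit{Limit}}
\newcommand{\FP}{\mathit{FP}}
\newcommand{\IP}{\mathit{IP}}
\newcommand{\FM}{\mathit{FM}}
\newcommand{\IM}{\mathit{IM}}
\newcommand{\Dest}{\mathit{Dest}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\sco}{score}

\title{\bf A Short Proof of the Bounded-Rationality Theorem\\
for Concurrent Parity Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chatterjee determined the almost-sure and limit-sure winning sets of concurrent
parity games when player~1 has finite memory or finite precision. He showed that
memoryless strategies suffice, that the sets are given by $\mu$-calculus
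formulas, and that membership is in NP $\cap$ coNP. We give a short,
self-contained proof of these results, with the same formulas and time bounds.
We observe that the almost-sure predecessor operators all test whether a single
number, the \emph{score} of a step, is even. The limit-sure operators add one
inequality to this test. Complementation is then immediate, and one argument on
a lexicographic ranking settles the parity condition for both players and both
winning modes. Two explicit potential functions give all the probability bounds.
No earlier theorem on games or Markov decision processes is used.
\end{abstract}

\section{Introduction}

We give a new proof of the main theorem of Chatterjee~\cite{Cha11} on concurrent
parity games with resource-limited strategies. We first recall the setting and
the theorem, and then compare the proofs.

\smallskip\noindent{\em Concurrent games and qualitative analysis.}
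Two players move a token on a finite set of states. They pick actions at the
same time, and the pair of actions determines the distribution of the next
state. Each state has a priority, and player~1 wants the largest priority that
recurs to be even. A state is \emph{almost-sure} winning if he can achieve this
with probability~1, and \emph{limit-sure} winning if he can come as close to~1
as he likes. For unrestricted strategies these sets were studied
in~\cite{dAH00,CdAH11}.

\smallskip\noindent{\em Bounded rationality.}
Unrestricted strategies may count without bound and use ever smaller
probabilities. In~\cite{Cha11} strategies are graded by precision: pure ($P$),
uniform ($U$), with denominators at most $\ell$ ($\ell\FP$), finite-precision
($\FP$) and arbitrary ($\IP$). They are also graded by memory: memoryless ($M$),
finite-memory ($\FM$) and arbitrary ($\IM$).

\smallskip\noindent{\em Our results.}
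We reprove all three parts of the theorem of~\cite{Cha11}.
\begin{enumerate}
\item The winning sets satisfy the following relations, where $\subsetneq$
denotes an inclusion that is strict in some game:
\begin{align*}
\Al(P,M)&=\Al(P,\IM)=\Li(P,\IM)\subsetneq \Al(U,M);\\
\Al(U,M)&=\Al(\FP,\IM)=\textstyle\bigcup_\ell\Li(\ell\FP,\IM)\\
        &=\Al(\IP,\FM)\subsetneq\Al(\IP,\IM);\\
\Al(U,M)&\subsetneq\Li(\IP,M)=\Li(\IP,\FM)\\
        &=\Li(\FP,M)=\Li(\FP,\IM)\subsetneq\Li(\IP,\IM).
\end{align*}
\item The sets $\Al(U,M)$ and $\Li(\IP,M)$ are given by the $\mu$-calculus
formulas of~\cite{Cha11}.
\item For a game of size $N$ with $2n$ priorities, the winning sets of the
restricted classes can be computed by fixpoint iteration in time $O(N^{2n+3})$.
Membership in them is in NP $\cap$ coNP.
\end{enumerate}
The precise statements are Theorems~\ref{thm:almost} and~\ref{thm:limit} and
Examples~\ref{ex:one} and~\ref{ex:two}. The finer time bounds of~\cite{Cha11}
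contain a factor exponential in the number of actions. We obtain them with a
polynomial factor.

\smallskip\noindent{\em Comparison with earlier proofs.}
The proof in~\cite{Cha11} is the only one we know of the whole theorem. It
treats almost-sure winning by a four-stage induction on the priorities, with one
lemma per stage and player. Limit-sure winning takes a further induction for
each player. The opponent has four families of predecessor operators, whose
duality with those of player~1 is shown by long case analyses. The proof also
imports the solutions of turn-based stochastic parity games and of concurrent
B\"uchi and co-B\"uchi games. Our proof imports none of these results and needs
no combinatorial analysis of the opponent's operators. Its only induction on the
formula is a standard fact about monotone maps (Lemma~\ref{lem:rank}).

Bordais, Bouyer and Le Roux~\cite{BBL23} introduced \emph{finite-choice}
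strategies, a notion that we adopt, and transferred memoryless optimality to
them from turn-based games. Given the theory of turn-based stochastic games,
such a reduction is a quick route to the equalities in part~1, and~\cite{Cha11}
takes this route for finite precision. It does not give parts~2 and~3, which
account for most of the original proof. Here the equalities come with part~2 at
no extra cost.

\smallskip\noindent{\em Techniques.}
A nested fixpoint ranks its states by vectors with one entry for each odd
priority. We let a step that may raise the rank at entry $k$ count as priority
$k$, and a step that may lower it there count as priority $k+1$. The score of a
step is the largest of these numbers and the priority of its source. A play
confined to ranked states and even scores is almost surely winning
(Lemma~\ref{lem:parity}). It remains to bound the probability of staying among
the ranked states, and for this only the leading entry of the rank matters.

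Several ingredients are borrowed. Rankings are the signatures or progress
measures of~\cite{SE89,EJ91,Jur00}; see~\cite{HSC16} for general monotone maps
and~\cite{KU25} for Markov chains. In~\cite{Cha11} they appear as witnesses for
the NP $\cap$ coNP bound. The score is close to the gadget that removes random
states from turn-based games in~\cite{CJH03}. Arguing about the steps that recur
is the end-component method of~\cite{CY95,dA97}. Ordering the actions, weighting
them geometrically and choosing errors level by level are ideas
of~\cite{dAHK07}, and a related local operator for mean-payoff games is computed
in polynomial time in~\cite{CI15}. Lemma~\ref{lem:iter} is a case of the method
of~\cite{LBCJM94}. Our contribution is the score form of the concurrent
operators and the uniform proof built on it.

\section{Definitions}

\subsection{Game structures}
A game has a finite set $S$ of states and, at each state $s$, finite nonempty
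action sets $\Gamma_1(s)$ and $\Gamma_2(s)$. Actions $a\in\Gamma_1(s)$ and
$b\in\Gamma_2(s)$ determine a distribution $\delta(s,a,b)$ on $S$, with support
$\Dest(s,a,b)$. The least positive transition probability is $\delta_{\min}$. We
write $\neg X$ for $S\setminus X$.

A \emph{step} at $s$ is a triple $e=(s,\xi,b)$, where $\xi$ is a distribution on
$\Gamma_1(s)$ and $b\in\Gamma_2(s)$. Its successor distribution is
$P_e=\sum_a\xi(a)\delta(s,a,b)$, with support $\Dest(e)$. We identify an action
with the distribution concentrated on it.

The \emph{size} of the game is $N=|S|+\sum_{s,a,b}|\Dest(s,a,b)|$. For the time
bounds we put
\[
K=\sum_s|\Gamma_1(s)|^2\,|\Gamma_2(s)|
 =O\Big(\sum_s 2^{|\Gamma_1(s)|+|\Gamma_2(s)|}\Big),
\qquad T=\min(|S|K,\,N^2).
\]
Each of $|S|^2$, $N$ and $K$ is $O(T)$.

\subsection{Strategies}
A strategy $\pi_j$ of player $j$ maps each finite sequence of states ending in
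$s$ to a distribution on $\Gamma_j(s)$. It is in the class $P$, $U$ or $\ell\FP$
if all these distributions are, respectively, single actions, uniform on their
supports, or made of fractions with denominators at most $\ell$. We put
$\FP=\bigcup_\ell\ell\FP$. A strategy is in $M$ if it depends only on the last
state, and in $\FM$ if it is computed by a deterministic finite automaton that
reads the history. The symbols $\IP$ and $\IM$ impose no restriction.

A strategy is \emph{finite-choice} if it uses only finitely many distributions.
All strategies in $P$, $U$, $\FP$, $M$ and $\FM$ are finite-choice.

\subsection{Objectives and winning modes}
Fix a priority function $p:S\to\mathbb N$. The objective $\Phi$ consists of the
plays in which the largest priority seen infinitely often is even. The event
$\Box V$ says that the play never leaves $V$. Two strategies and an initial
state $s$ give a probability measure $\Pr_s^{\pi_1,\pi_2}$; we omit the
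strategies when they are clear. With $\pi_1$ ranging over the strategies in both
classes $C_1$ and $C_2$, and $\pi_2$ over all strategies, let
\begin{align*}
\Al(C_1,C_2)&=\{s\mid \exists\pi_1\,\forall\pi_2.\
   {\textstyle\Pr_s^{\pi_1,\pi_2}}(\Phi)=1\},\\
\Li(C_1,C_2)&=\{s\mid {\textstyle\sup_{\pi_1}\inf_{\pi_2}
   \Pr_s^{\pi_1,\pi_2}}(\Phi)=1\}.
\end{align*}
In complexity bounds we assume, by closing gaps in the range of $p$, that all
priorities are $O(|S|)$.

\subsection{Mu-calculus, rankings, and certificates}
Let $F$ be a monotone map from tuples $Z=(Z_d,\dots,Z_c)$ of subsets of $S$ to
subsets of $S$. We write
\[
\fix F=\sigma_dZ_d.\cdots\sigma_cZ_c.\,F(Z),
\]
where $\sigma_k$ is $\nu$ (greatest fixpoint) for even $k$ and $\mu$ (least
fixpoint) for odd $k$. The dual tuple $Z^*$ is indexed by $[c+1..d+1]$ and has
$Z^*_{k+1}=\neg Z_k$. The dual map is $F^*(Z^*)=\neg F(Z)$. Complementation
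exchanges $\mu$ and $\nu$, so $\fix F^*=\neg\fix F$.

\smallskip\noindent{\bf Rankings.}
A \emph{ranking} of $V\subseteq S$ over $[c..d]$ gives each $s\in V$ a vector
$r(s)$ of positive integers, with one entry for each odd index in $[c..d]$,
highest index first. Let $r_k(s)$ be the prefix formed by the entries of index
at least $k$. Comparing lexicographically, define the tuple $r[s]$ by
\[
r[s]_k=\begin{cases}
\{t\in V\mid r_k(t)<r_k(s)\}&\text{for odd }k,\\
\{t\in V\mid r_k(t)\le r_k(s)\}&\text{for even }k.
\end{cases}
\]
As $k$ increases, the sets of even index grow and the sets of odd index shrink.

\begin{lemma}\label{lem:rank}
The set $\fix F$ has a ranking $r$ such that $s\in F(r[s])$ for all
$s\in\fix F$.
\end{lemma}
\begin{proof}
We use induction on the number of variables; with no variables the claim is
trivial. Put $W=\fix F$ and $H(X)=\fix F(X,\cdot)$. If $d$ is even, take the
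ranking of $W=H(W)$ for the map $F(W,\cdot)$. It also works for $F$, because
$r[s]_d=W$.

If $d$ is odd, then $W$ is the union of the increasing sets $X_0=\emptyset$ and
$X_i=H(X_{i-1})$. Let $r^i$ be the ranking of $X_i$ for $F(X_{i-1},\cdot)$. For
$s\in X_i\setminus X_{i-1}$ put $r(s)=(i,r^i(s))$. Then $r[s]_d=X_{i-1}$, and
$r[s]_k=X_{i-1}\cup r^i[s]_k$ for $k<d$. Monotonicity gives $s\in F(r[s])$.
\end{proof}

\noindent{\bf Certificates.}
From now on $c\in\{0,1\}$, the index $d\ge2$ is even, and $p$ takes values in
$[c..d]$.
\begin{itemize}
\item A \emph{1-certificate} for $F$ on $V$ is a ranking $r$ of $V$ over
$[c..d]$ such that $s\in F(Z^s)$ for all $s\in V$, where $Z^s=r[s]$.
\item A \emph{2-certificate} for $F$ on $V$ is a ranking $r$ of $V$ over
$[c+1..d+1]$ such that $s\notin F(Z^s)$ for all $s\in V$, where $Z^s$ is defined
by $(Z^s)^*=r[s]$.
\end{itemize}
Lemma~\ref{lem:rank}, applied to $F$ and to $F^*$, says that
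\begin{equation}\label{eq:cert}
\text{there is a 1-certificate on $\fix F$ and a 2-certificate on $\neg\fix F$.}
\end{equation}
Call $Z$ \emph{nested} if $Z_k\subseteq Z_{k+2}$ for all even $k\in[c..d-2]$. In
both kinds of certificate every $Z^s$ is nested. Hence two maps that agree on
nested tuples have the same certificates.

\smallskip\noindent{\bf Levels.}
Only the order of the entries matters, so we assume that the values in each
coordinate form an initial segment of $[1..|S|]$. The \emph{level} of $s$ is the
leading entry of $r(s)$. Write $V_{<i}$ and $V_{\le i}$ for the states of $V$ of
level below $i$ and at most $i$. If $s$ has level $i$, then
\begin{align}
&Z^s_d=V,\quad Z^s_{d-1}=V_{<i},\quad Z^s_{d-2}=V_{\le i}\ \ (\text{if }d-2\ge c)
  &&\text{in a 1-certificate,}\label{eq:lev1}\\
&\neg Z^s_d=V_{<i},\quad Z^s_{d-1}=\neg V_{\le i}
  &&\text{in a 2-certificate.}\label{eq:lev2}
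\end{align}

The next lemma is needed only for the exponent in the time bounds.

\begin{lemma}\label{lem:iter}
A fixpoint $\fix F$ with $h=O(|S|)$ variables can be computed with $O(|S|^h)$
evaluations of $F$, and with $O(|S|^{h-1})$ evaluations if $h\ge3$.
\end{lemma}
\begin{proof}
Plain iteration takes at most $(|S|+1)^h=O(|S|^h)$ evaluations. For $h\ge3$ we
show that the three innermost fixpoints need only $O(|S|^2)$. By duality let
them be $\mu X'.\nu Y.\mu X$. For each approximant of $X'$, run the iteration of
$Y$ for exactly $|S|$ rounds. As $X'$ grows, so does the value of $Y$ used in
round $j$. The previous result of round $j$ is therefore a post-fixpoint below
the new least fixpoint in $X$, and the iteration of $X$ can resume from it. For
each $j$, at most $|S|$ evaluations in total enlarge $X$, and at most $|S|+1$ do
not.
\end{proof}

\section{Pure, Uniform and Finite-precision Strategies}

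We rewrite the predecessor operators, prove three lemmas that serve both winning
modes, and then characterize almost-sure winning.

\subsection{Predecessor operators and scores}
For a tuple $Z$, a state $s$ and a set $D$ of successors, consider the condition
\begin{equation}\label{eq:dnf}
\begin{array}{l}
D\cap Z_k\ne\emptyset\text{ and }D\subseteq Z_{k+1}
  \text{ for some odd }k\in[p(s)..d],\quad\text{or}\\[2pt]
p(s)\text{ is even and }D\subseteq Z_{p(s)}.
\end{array}
\end{equation}
Let $\widehat A(Z)$ be the set of states at which player~1 has a distribution
such that, against every distribution of player~2, the support $D$ of the next
state satisfies~\eqref{eq:dnf}. The two almost-sure formulas of~\cite{Cha11} are
$\fix\widehat A$ with $d=2n$. For priorities in $[0..2n-1]$ take $c=0$; the
variables $Y_j,X_j$ of that paper are then $Z_{2j},Z_{2j-1}$. For priorities in
$[1..2n]$ take $c=1$; they are then $Z_{2j+2},Z_{2j+1}$.
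Condition~\eqref{eq:dnf} spells out its operators Pre, APreOdd and
APreEven.\footnote{In the second formula of~\cite{Cha11}, the line for priority
$2n-2$ has the misprint $X_{n-2}$ for $X_{n-1}$.}

\smallskip\noindent{\bf Scores.}
For $k\in[c..d]$, say that $D$ has the \emph{label} $k+1$ if
\[
k\text{ is odd and }D\cap Z_k\ne\emptyset,\qquad\text{or}\qquad
k\text{ is even and }D\not\subseteq Z_k.
\]
Let $\sco_Z(s,D)$ be the maximum of $p(s)$ and the labels of $D$. For a step $e$
at $s$ put $\sco_Z(e)=\sco_Z(s,\Dest(e))$. The score of a union of sets is the
maximum of their scores. Define
\[
A(Z)=\{s\mid\exists\xi\,\forall b.\ \sco_Z(s,\xi,b)\text{ is even}\},
\]
and define $A_P$ in the same way with $\xi$ restricted to single actions.
Enlarging $Z$ can only add even labels and remove odd ones, so both maps are
monotone.

\begin{lemma}\label{lem:score}
For nested $Z$, condition~\eqref{eq:dnf} holds if and only if $\sco_Z(s,D)$ is
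even. Consequently $\widehat A$ and $A$ agree on nested tuples.
\end{lemma}
\begin{proof}
Condition~\eqref{eq:dnf} says that $D\subseteq Z_m$ for some even $m\ge p(s)$
that is either $p(s)$ or a label of $D$. Given such an $m$, nestedness excludes
odd labels above $m$, so the score is even. Conversely, an even score is such an
$m$, because the label $m+1$ is absent. Finally, a maximum of even scores is
even, so it suffices to test single actions of player~2.
\end{proof}

\begin{lemma}\label{lem:evalA}
The maps $A$ and $A_P$ can be evaluated in time $O(T)$.
\end{lemma}
\begin{proof}
Compute the largest label of each singleton, and from these all the scores
$\sco_Z(s,a,b)$. This takes time $O(|S|^2+N)$ and determines $A_P(Z)$. Now fix
$s$ and put $\kappa(a,b)=\sco_Z(s,a,b)$. Then $s\in A(Z)$ if and only if some
nonempty $R\subseteq\Gamma_1(s)$ satisfies
\begin{equation}\label{eq:even}
\max_{a\in R}\kappa(a,b)\text{ is even for every }b.
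\end{equation}
Start with $R=\Gamma_1(s)$. While some $b$ has an odd maximum, delete an action
that attains it. Any subset of $R$ containing this action has the same odd
maximum, so no solution is lost. We end with a solution or with the empty set.
There are at most $|\Gamma_1(s)|$ deletions, so the total time over all states
is $O(K)$.
\end{proof}

\subsection{Three basic principles}
Once a certificate on $V$ is fixed, the labels and the score of a step at
$s\in V$ always refer to $Z^s$.

\begin{lemma}[Parity principle]\label{lem:parity}
Fix a certificate on $V$, a finite-choice strategy $\pi_1$ and any strategy
$\pi_2$. Let $E$ be the set of steps $e$ at states of $V$ that can occur under
these strategies and satisfy $\Dest(e)\subseteq V$.
\begin{enumerate}
\item For a 1-certificate, if all steps in $E$ have even score, then almost
every play in $\Box V$ satisfies $\Phi$.
\item For a 2-certificate, if all steps in $E$ have odd score, then almost every
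play in $\Box V$ violates $\Phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $C$ be the set of states that the play visits infinitely often, and call
a step \emph{recurrent} if it is taken infinitely often. Only finitely many
steps can occur. So every state of $C$ has a recurrent step, and eventually all
steps taken are recurrent. Whenever $e$ is taken, the next state has conditional
distribution $P_e$. Hence, almost surely, $\Dest(e)\subseteq C$ for every
recurrent $e$. Consider such a play in $\Box V$. Its recurrent steps lie in $E$.

Suppose that $q=\max p(C)$ is odd. Let $C'$ be the set of states of $C$ at which
$r_q$ is least, and let $e$ be a recurrent step at some $s\in C'$. For odd
$k\ge q$, the set $Z^s_k\subseteq Z^s_q$ is disjoint from $C$. Thus $e$ has no
even label above $q$. Since $p(s)\le q$ and the score is even, the score is less
than $q$. So $p(s)<q$, and in particular $q-1\ge c$. Also the label $q$ is
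absent, which gives
\[
\Dest(e)\subseteq Z^s_{q-1}\cap C=C'.
\]
The play is therefore eventually trapped in $C'$, and $C=C'$. But every state of
$C'$ has priority less than $q$, a contradiction.

(2) The argument above applies to a ranking over any interval that contains the
priorities. Apply it over $[c+1..d+1]$ to the priority function $p+1$. Passing
from $Z^s$ and $p$ to $(Z^s)^*$ and $p+1$ adds one to every label and every
score.
\end{proof}

\begin{lemma}[Potential principle]\label{lem:pot}
Let $u:S\to[0,1]$ vanish outside $V$, and fix two strategies. If every step $e$
that can occur at a state $s\in V$ satisfies $\sum_tP_e(t)u(t)\ge u(s)$, then
$\Pr_s(\Box V)\ge u(s)$ for all $s$.
\end{lemma}
\begin{proof}
Let $I_j$ be the indicator of the event that the states $s_0,\dots,s_j$ of the
play lie in $V$. The expectation of $I_j\,u(s_j)$ starts at $u(s)$, does not
decrease with $j$, and is at most $\Pr_s(I_j=1)$. Let $j\to\infty$.
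\end{proof}

\begin{lemma}[Spoiling principle]\label{lem:spoil}
Fix a 2-certificate on $V$, a number $\beta>0$ and a finite-choice strategy
$\pi_1$. Suppose that for every $s\in V$ and every $\xi$ that $\pi_1$ uses at
$s$, there is an action $b$ such that $e=(s,\xi,b)$ satisfies
\begin{equation}\label{eq:spoil}
\sco_{Z^s}(e)\text{ is odd}\qquad\text{and}\qquad
P_e(\neg Z^s_d)\ge\beta\,P_e(Z^s_{d-1}).
\end{equation}
Then player~2 has a strategy with $\Pr_s(\Phi)\le1-(\beta/(1+\beta))^{|S|}$ for
all $s\in V$.
\end{lemma}
\begin{proof}
The history determines $\xi$, so in $V$ player~2 can always answer with such a
$b$. Put $\gamma=\beta/(1+\beta)$. Let $u$ be $\gamma^i$ on level $i$ and $0$
outside $V$. By~\eqref{eq:lev2}, a step $e$ at level $i$ has
$P_e(V_{<i})\ge\beta P_e(\neg V_{\le i})$. Since
$\gamma^{i-1}-\gamma^i=\gamma^i/\beta$, we get
\[
\sum_tP_e(t)u(t)-\gamma^i\ \ge\
\frac{\gamma^i}{\beta}P_e(V_{<i})-\gamma^iP_e(\neg V_{\le i})\ \ge\ 0.
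\]
Lemma~\ref{lem:pot} gives $\Pr_s(\Box V)\ge\gamma^{|S|}$. By
Lemma~\ref{lem:parity}, almost all these plays violate $\Phi$.
\end{proof}

\subsection{Characterization of the almost-sure winning sets}

\begin{theorem}\label{thm:almost}
Let the priorities lie in $[0..2n-1]$ or in $[1..2n]$. Take $c=0$ or $c=1$
accordingly, and $d=2n$. For every $C\in\{M,\FM,\IM\}$ the following hold.
\begin{enumerate}
\item $\Al(P,C)=\Li(P,C)=\fix A_P$.
\item We have $\fix\widehat A=\fix A$, and this set equals each of
\begin{gather*}
\Al(U,C),\quad\Li(U,C),\quad\Al(\FP,C),\quad
\textstyle\bigcup_\ell\Li(\ell\FP,C),\\
\Al(\IP,M),\quad\Al(\IP,\FM).
\end{gather*}
\item These sets can be computed by fixpoint iteration in time $O(|S|^{2n}T)$,
which is both $O(|S|^{2n+1}K)$ and $O(N^{2n+2})$. Membership is in
NP $\cap$ coNP.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $W$ be any of the six winning sets in part~2.

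Take a 1-certificate for $A$ on $V$. At each $s\in V$ let player~1 use a
distribution that witnesses $s\in A(Z^s)$. Scores depend only on supports, so we
may take it uniform. An even score excludes the label $d+1$, so a play from $V$
stays in $Z^s_d=V$. By Lemma~\ref{lem:parity}, this uniform memoryless strategy
wins almost surely. Hence $V\subseteq W$.

Take a 2-certificate for $A$ on $V$. Let $\pi_1$ be a finite-choice strategy
whose positive probabilities are at least $\eta>0$. For $s\in V$ and $\xi$ used
at $s$, some step $e=(s,\xi,b)$ has odd score, since $s\notin A(Z^s)$. If
$P_e(Z^s_{d-1})>0$, then $e$ has the label $d$. Its score must then be $d+1$, so
$P_e(\neg Z^s_d)\ge\eta\delta_{\min}$. Thus~\eqref{eq:spoil} holds with
$\beta=\eta\delta_{\min}$. By Lemma~\ref{lem:spoil}, player~2 can make $\pi_1$
lose from $V$ with a probability whose positive lower bound depends only on
$\eta$ and the game. One value of $\eta$ serves all of $U$, and one serves all
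of $\ell\FP$. Hence $V\cap W=\emptyset$.

Now~\eqref{eq:cert} gives $\fix A=W$. It also gives $\fix\widehat A=W$, because
$\widehat A$ has the same certificates by Lemma~\ref{lem:score}. The same
argument for $A_P$, with pure strategies and $\eta=1$, proves part~1.

The time bound follows from Lemmas~\ref{lem:iter} and~\ref{lem:evalA}. We have
also shown that a state is winning exactly when it lies in the domain of a
1-certificate, and not winning exactly when it lies in the domain of a
2-certificate. A certificate has polynomial size and is checked by at most $|S|$
evaluations of the operator.
\end{proof}

The separating examples are variants of standard
ones~\cite{dAH00,dAHK07,Cha11}. They have three states $t_1,t_2,t_3$ with
$p(t_i)=i$. At $t_1$ the successor is given by the table
\[
\begin{array}{c|cc}
 & b & b'\\\hline
a & t_1 & t_2\\
a' & t_2 & t_3
\end{array}
\]

\begin{example}\label{ex:one}
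(a) Make $t_2$ and $t_3$ absorbing, and change the entry $t_3$ of the table to
$t_1$. The uniform strategy on $\{a,a'\}$ wins almost surely from $t_1$, whereas
player~2 can hold a pure strategy at $t_1$ forever. So $\Al(P,M)\ne\Al(U,M)$.

(b) Keep the table as it is, and let $t_2$ and $t_3$ lead back to $t_1$. A
memoryless strategy that never plays $a'$ loses against $b$. Every other
memoryless strategy loses almost surely against $b'$. So
$t_1\notin\Li(\IP,M)$. Now let player~1 play $a'$ with probability $2^{-k}$
throughout his $k$-th stay at $t_1$. Each stay ends almost surely. The first use
of $b'$ ends it, so it ends in $t_3$ with probability at most $2^{-k}$. By the
Borel--Cantelli lemma, almost surely $t_3$ occurs finitely often and $t_2$
infinitely often. So $t_1\in\Al(\IP,\IM)$, and in particular
$\Al(U,M)\ne\Al(\IP,\IM)$.
\end{example}

\section{Infinite-precision Strategies}

In this section the priorities lie in $[1..2n]$, and we take $c=1$ and
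$d=2n+2$. Thus there are two more variables, and $p(s)\le d-2$ for all $s$.

\smallskip\noindent{\bf Limit predecessor operators.}
The limit-sure formula of~\cite{Cha11} is $\fix\widehat L$, where
$s\in\widehat L(Z)$ means the following. For every $\alpha>0$, player~1 has a
distribution such that, against every distribution of player~2, the distribution
$Q$ of the next state satisfies $Q(Z_{d-1})>\alpha\,Q(\neg Z_d)$, or its support
satisfies~\eqref{eq:dnf} with the case $k=d-1$ omitted.

Call a step $e$ \emph{$\ve$-good} for $Z$ if
\begin{equation}\label{eq:good}
\sco_Z(e)\text{ is even}\qquad\text{or}\qquad
P_e(\neg Z_d)<\ve\,P_e(Z_{d-1}).
\end{equation}
For $Z=Z^s$ this is exactly the negation of~\eqref{eq:spoil} with $\beta=\ve$.
Define the monotone map
\[
L(Z)=\{s\mid\forall\ve>0\ \exists\xi\ \forall b.\
(s,\xi,b)\text{ is $\ve$-good for }Z\}.
\]
An even score forces $P_e(\neg Z_d)=0$, so every $\ve$-good step satisfies
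\begin{equation}\label{eq:weak}
P_e(\neg Z_d)\le\ve\,P_e(Z_{d-1}).
\end{equation}

\begin{lemma}\label{lem:agree}
The maps $\widehat L$ and $L$ agree on nested tuples.
\end{lemma}
\begin{proof}
The omitted case $k=d-1$ implies $Q(Z_{d-1})>0=Q(\neg Z_d)$, so restoring it
changes nothing. By Lemma~\ref{lem:score}, the condition on $Q$ then
becomes~\eqref{eq:good} with $\ve=1/\alpha$. It remains to see that a mixture
over $b$ of $\ve$-good steps satisfies~\eqref{eq:good}. If all steps in the
mixture have even score, so does the mixture. Otherwise all of them
satisfy~\eqref{eq:weak} and one does so strictly, so the mixture does so
strictly.
\end{proof}

\noindent{\bf Admissible sets.}
Fix $s$ and $Z$. Call a nonempty set $R\subseteq\Gamma_1(s)$ \emph{admissible}
if
\begin{enumerate}
\item[(i)] it satisfies~\eqref{eq:even} for
$\kappa(a,b)=\min(d,\sco_Z(s,a,b))$, and
\item[(ii)] it can be listed so that, whenever $a\in R$ and
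$\Dest(s,a,b)\not\subseteq Z_d$, some $a'$ listed before $a$ has
$\Dest(s,a',b)\cap Z_{d-1}\ne\emptyset$.
\end{enumerate}

\begin{lemma}\label{lem:evalL}
We have $s\in L(Z)$ if and only if there is an admissible set. In that case the
witnesses $\xi$ can be taken rational. The map $L$ can be evaluated in time
$O(T)$.
\end{lemma}
\begin{proof}
Put $m=|\Gamma_1(s)|$. Suppose that $s\in L(Z)$, and let $\xi$ be a witness for
$\ve=\delta_{\min}/m$. List its support $R$ by non-increasing probability. The
score of a good step is even or at least $d$, which gives (i). If (ii) failed
for $a$ and $b$, then $e=(s,\xi,b)$ would have score $d+1$ and
\[
P_e(\neg Z_d)\ge\delta_{\min}\,\xi(a)=\ve m\,\xi(a)\ge\ve\,P_e(Z_{d-1}),
\]
so $e$ would not be $\ve$-good.

Conversely, let $R$ be admissible with list $a_1,a_2,\dots$, and let $\ve>0$.
Choose a rational $\theta\in(0,1)$ with $m\theta<\ve\delta_{\min}$, and let
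$\xi(a_j)$ be proportional to $\theta^j$. Consider $e=(s,\xi,b)$. If
$\Dest(e)\subseteq Z_d$, then the score is at most $d$, and it is even by (i).
Otherwise let $a_j$ be the first action with $\Dest(s,a_j,b)\not\subseteq Z_d$.
By (ii),
\[
P_e(\neg Z_d)\le m\,\xi(a_j)<\ve\,\delta_{\min}\,\xi(a_j)/\theta
\le\ve\,P_e(Z_{d-1}).
\]

To find an admissible set, start with $R=\Gamma_1(s)$ and apply two rules until
neither changes $R$. The first is the deletion rule of Lemma~\ref{lem:evalA},
for the present $\kappa$. The second builds a list by appending actions of $R$
for as long as (ii) permits, and deletes the actions left over. By induction
along its own list, every admissible subset of $R$ gets listed in full. So
neither rule deletes a member of an admissible set, and the final $R$ is
admissible or empty. A rule takes time $O(m|\Gamma_2(s)|)$; for the second, keep
for each $a$ the number of actions $b$ that still block it. At most $m$
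applications change $R$, so the total over all states is $O(K)$.
\end{proof}

\begin{lemma}\label{lem:win}
Suppose that there is a 1-certificate for $L$ on $V$, and let $0<\ve<1$. Then
player~1 has a memoryless strategy with rational probabilities such that
$\Pr_s(\Phi)\ge1-\ve$ for all $s\in V$ and all $\pi_2$.
\end{lemma}
\begin{proof}
Put $w_0=\ve$ and treat the levels $i=1,2,\dots$ in turn. At each state $s$ of
level $i$, choose a rational $\xi_s$ such that all steps $(s,\xi_s,b)$ are
$(w_{i-1}/2)$-good for $Z^s$. Let $\eta_i$ be the least positive value $P_e(t)$
over all these steps at level $i$, and put $w_i=\eta_iw_{i-1}/2$. Player~1 plays
$\xi_s$ at $s\in V$, and a fixed action at every other state.

Let $u$ be $1-\ve+w_i$ on level $i$ and $0$ outside $V$. We check the hypothesis
of Lemma~\ref{lem:pot}, using~\eqref{eq:lev1}. Let $e=(s,\xi_s,b)$ be a step at
level $i$, and put $x=P_e(V_{<i})$.
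\begin{itemize}
\item If $x=0$, then the score is even by~\eqref{eq:good}, and the label $d$ is
absent. Since $p(s)\le d-2$, the score is at most $d-2$. So the label $d-1$ is
absent as well. Thus $\Dest(e)\subseteq V_{\le i}$, and on this set
$u\ge u(s)$.
\item If $x>0$, then $x\ge\eta_i$, and $P_e(\neg V)\le xw_{i-1}/2$
by~\eqref{eq:weak}. Hence
\[
\sum_tP_e(t)u(t)\ \ge\ 1-\ve-P_e(\neg V)+xw_{i-1}\ \ge\
1-\ve+xw_{i-1}/2\ \ge\ u(s).
\]
\end{itemize}
Therefore $\Pr_s(\Box V)\ge1-\ve$.

A good step with $\Dest(e)\subseteq V$ has even score. Indeed it lacks the label
$d+1$, and the second alternative of~\eqref{eq:good} would give it the label
$d$. By Lemma~\ref{lem:parity}, almost every play in $\Box V$ satisfies $\Phi$.
\end{proof}

\noindent{\bf Characterization of the limit-sure winning sets.}
The opponent needs no new construction.

\begin{theorem}\label{thm:limit}
Let the priorities lie in $[1..2n]$.
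\begin{enumerate}
\item We have $\fix\widehat L=\fix L$, and this set equals each of
\begin{gather*}
\Li(\IP,M),\quad\Li(\IP,\FM),\\
\Li(\FP,M),\quad\Li(\FP,\FM),\quad\Li(\FP,\IM).
\end{gather*}
\item This set can be computed by fixpoint iteration in time $O(|S|^{2n+1}T)$,
which is both $O(|S|^{2n+2}K)$ and $O(N^{2n+3})$. Membership is in
NP $\cap$ coNP.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $W$ be any of the five winning sets. Each of the five classes contains the
rational memoryless strategies. By Lemma~\ref{lem:win}, the domain of every
1-certificate for $L$ is therefore contained in $W$.

Take a 2-certificate for $L$ on $V$. For $s\in V$, the statement
$s\notin L(Z^s)$ says that, for some $\beta_s>0$, every $\xi$ has an answer $b$
that satisfies~\eqref{eq:spoil} with $\beta_s$. Hence Lemma~\ref{lem:spoil}
applies to all finite-choice strategies with the same $\beta=\min_s\beta_s$. The
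five classes contain only such strategies, so $V\cap W=\emptyset$.

By~\eqref{eq:cert} and Lemma~\ref{lem:agree}, both $\fix L$ and
$\fix\widehat L$ equal $W$. The time bound follows from Lemmas~\ref{lem:iter}
and~\ref{lem:evalL}. As in Theorem~\ref{thm:almost}, the two kinds of
certificate are polynomial-time checkable witnesses of membership and of
non-membership.
\end{proof}

\begin{example}\label{ex:two}
Example~\ref{ex:one}(b) already shows that $\Li(\IP,M)\ne\Li(\IP,\IM)$. For the
last strict inclusion, use the same table and make $t_2$ and $t_3$ absorbing.
Playing $a'$ with probability $\ve\in(0,1)$ leaves $t_1$ almost surely and
reaches $t_3$ with probability at most $\ve$. So $t_1\in\Li(\IP,M)$. A
memoryless strategy either never plays $a'$ and loses against $b$, or loses with
positive probability against $b'$. So $t_1\notin\Al(U,M)$.
\end{example}

\noindent{\bf Dependence on supports only.}
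The procedures of Lemmas~\ref{lem:evalA} and~\ref{lem:evalL} use $\delta$ only
through the sets $\Dest(s,a,b)$. We thus recover the observation of~\cite{Cha11}
that the winning sets in Theorems~\ref{thm:almost} and~\ref{thm:limit} do not
depend on the values of the positive transition probabilities.

\section{Conclusion}
The bounded-rationality theorem follows from a ranking of the fixpoint, one
argument about scores, and a potential function for each player. Finite memory
and finite precision enter through a common property: the strategy uses finitely
many distributions. The operators can be evaluated in polynomial time, so general
fixpoint algorithms apply to them directly. For example, Hausmann and
Schr\"oder~\cite{HS21} compute a nested fixpoint of any monotone map on the
subsets of a finite set with quasi-polynomially many evaluations. The sets in
Theorems~\ref{thm:almost} and~\ref{thm:limit} are therefore computable in
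quasi-polynomial time.

\end{document}
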